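# Vacancy hardening and the end of the critical line in the diluted 3d Random Field Ising Model at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two results for the site-diluted three-dimensional Random Field Ising Model with metastable dynamics. When the disorder $\sigma$ and the vacancy concentration $c$ tend to zero, at any relative rate, the hysteresis loop becomes rectangular, and we find its coercive field explicitly. Dilution raises this field from $3-\sqrt3$ to $2$, so the coercive field is not monotonic in $c$. At high dilution, the critical line ends strictly before the magnetic sites stop percolating: beyond that point, for every $\sigma>0$, the loop is continuous and spanning avalanches are exponentially rare. Whether the weak-disorder loop has a strict discontinuity remains open.

## I. Introduction

A disordered magnet that is driven slowly, and is too cold to cross energy barriers, reverses through a sequence of avalanches. The standard model of this behaviour is the zero-temperature Random Field Ising Model (RFIM) with single-spin-flip dynamics [1]. In three dimensions, simulations show a macroscopic jump in the loop when the width $\sigma$ of the random fields is below about $2.2$ [1,2].

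Real samples also contain vacancies. Illa and Vives [3] added a concentration $c$ of them and simulated lattices of up to $64^3$ sites. They found that the critical point extends to a line in the $\sigma$–$c$ plane, which reaches $\sigma=0$ at $c_c=0.426\pm0.003$. They also observed that the coercive field decreases with $c$. The later work on dilution known to us is numerical [4] or concerns Bethe lattices. For coordination number four, the jump on the Bethe lattice requires an occupied fraction above $0.5575$ [5].

Little has been proved on the cubic lattice. The weak-disorder dynamics is related to bootstrap percolation [6], and the closest rigorous result uses this relation. Ding, Yang and Zhuang [7] showed that, for $c=0$ and $\sigma\to0$, almost all spins flip near the field $2\sqrt3/(1+\sqrt3)=3-\sqrt3$. They left open whether the spins flip simultaneously.

Here we treat $c>0$, at both ends of the concentration range. At low dilution, vacancies create two pinning mechanisms that the pure model lacks, and we determine when each one controls the reversal. At high dilution, we separate the end of the critical line from the percolation threshold.

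Several of our tools are borrowed. The balance between obstacles and growth sites comes from polluted bootstrap percolation [7–9]. The block reduction of Sec. V follows Gravner, Holroyd and Sivakoff [9]. The use of subcritical cellular automata to prove pinning is attributed in Ref. [7] to work of Gravner, Hartarsky, Holroyd, Sivakoff and Szabó. Section VI uses the method of Aizenman and Grimmett [10].

Section II defines the model and Sec. III states the results. Sections IV and V treat weak disorder, and Sec. VI treats high dilution. Section VII discusses the mechanism and the limits of the results, and Sec. VIII concludes.

## II. Model and dynamics

Each site $x\in\mathbb Z^3$ is independently vacant ($c_x=0$) with probability $c$, and occupied ($c_x=1$) otherwise. The fields $h_x$ are independent centred Gaussians of standard deviation $\sigma>0$. The Hamiltonian is

$$\mathcal H=-\sum_{\langle xy\rangle}c_xc_yS_xS_y-\sum_x(h_x+H)c_xS_x .$$

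Let $v_x$ be the number of vacant neighbours of $x$. If $A$ is the set of down spins and $a_x(A)$ is the number of neighbours of $x$ in $A$, the local field at $x$ is

$$f_x(A)=h_x+H+6-v_x-2a_x(A).\tag{1}$$

A set $A$ of occupied sites is *stable* at $H$ if $f_x(A)<0$ for all $x\in A$.

Start with all spins down, and repeatedly flip every down spin with $f_x\ge0$. The down set decreases to a stable set $D(H)$. Since $f_x(A)$ decreases as $A$ grows, no spin of a stable set ever flips. Hence **$D(H)$ is the largest stable set**. It decreases with $H$, and it is the state reached by the adiabatic sweep from $H=-\infty$ [1].

The magnetization on this branch and the coercive field are

$$m(H)=1-c-2\,\mathbb P\big(0\in D(H)\big),\qquad H_{\rm coe}=\inf\{H:m(H)\ge0\}.$$

An occupied site flips at $T_x=\inf\{H:x\notin D(H)\}$, which satisfies $|T_x+h_x|\le6$. An *avalanche* is a connected component of a set of sites with the same flip field. In a periodic sample of side $L$, we write $N_1,N_2,N_3$ for the mean numbers of avalanches that span one, two or three directions.

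## III. Results

Write $Q(u)=\mathbb P(h_x\ge u)=\bar\Phi(u/\sigma)$, where $\bar\Phi$ is the standard Gaussian tail, and set

$$p(H)=Q(2-H),\qquad q(H)=Q(H)+c\,Q(H-1)+c^2 .$$

The function $p$ increases and $q$ decreases. For small $\sigma$ and $c$ we have $p^3<q$ at $H=1$ and $p^3>q$ at $H=2$. There is therefore a unique $H_*\in(1,2)$ with

$$p(H_*)^3=q(H_*).\tag{2}$$

Put

$$p_*=p(H_*),\qquad \Lambda=\ln(1/p_*),\qquad \Delta=\frac{2\sigma\ln\Lambda}{\sqrt\Lambda}.$$

Since $p_*^3\le Q(1)+c+c^2$, we have $\Lambda\to\infty$ and $\Delta/\sigma\to0$ as $(\sigma,c)\to(0,0)$.

**Theorem 1.** *As $(\sigma,c)\to(0,0)$, with $\sigma>0$, $c\ge0$ and no restriction on the relative rate,*

$$m(H_*-\Delta)\to-1,\qquad m(H_*+\Delta)\to+1 .$$

The reversal thus takes place in a window much narrower than the spread of the random fields. Equation (2) can be solved to leading order.

**Corollary.** *Let $\gamma=2\sigma^2\ln(1/c)$, with $\gamma=\infty$ when $c=0$. As $(\sigma,c)\to(0,0)$, $H_{\rm coe}-H_\infty(\gamma)\to0$, where*

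$$H_\infty(\gamma)=\begin{cases}2-\sqrt{2\gamma/3}, & \gamma\le15-6\sqrt6,\\[2pt] \tfrac12\big(5-\sqrt{3+2\gamma}\big), & 15-6\sqrt6\le\gamma\le5-2\sqrt3,\\[2pt] 3-\sqrt3, & \gamma\ge5-2\sqrt3 .\end{cases}\tag{3}$$

*Moreover, there is $c_0>0$ such that $\lim_{\sigma\to0}H_{\rm coe}=2$ for every fixed $c\in(0,c_0]$.*

*Proof.* By Theorem 1, $|H_{\rm coe}-H_*|\le\Delta\le\sigma$ whenever $\sigma$ and $c$ are both below some $c_0$.

As $\sigma\to0$, $-2\sigma^2\ln Q(u)=u^2+o(1)$ uniformly on $[0,2]$. Taking logarithms in Eq. (2) gives, uniformly in $c\le c_0$,

$$3(2-H_*)^2=\psi(H_*)+o(1),\qquad \psi(H)=\min\{H^2,\ \gamma+(H-1)^2,\ 2\gamma\}.$$

On $[1,2]$ the function $\psi$ is nondecreasing. The root of $3(2-H)^2=\psi(H)$ is the largest of the three expressions in Eq. (3), which is $H_\infty(\gamma)$. Monotonicity also gives $|3(2-H)^2-\psi(H)|\ge3(H-H_\infty)^2$. Hence $H_*-H_\infty\to0$. At fixed $c>0$ we have $\gamma\to0$, so $H_\infty\to2$. ∎

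The case $c=0$ recovers the three-dimensional result of Ref. [7]. The first two branches of Eq. (3) are due to the vacancies.

For the second theorem, let $\rho_c\approx0.3116$ be the site percolation threshold of $\mathbb Z^3$.

**Theorem 2.** *There are constants $c_+<1-\rho_c$ and $C,b>0$ such that, for all $c\in[c_+,1)$ and all $\sigma>0$:*

1. *two sites $x,y$ belong to the same avalanche with probability at most $Ce^{-b|x-y|}$;*
2. *$|m(H)-m(H')|\le C|H-H'|/\sigma$ for all $H,H'$;*
3. *$N_1+N_2+N_3\le Ce^{-bL}$.*

For $c_+\le c<1-\rho_c$, an infinite magnetic cluster exists, but no choice of $\sigma>0$ produces a jump.

## IV. Pinning by corners

In this section and the next, $\sigma$ and $c$ are sufficiently small. We write $H_\pm=H_*\pm\Delta$ and $q_*=p_*^3$. Since $c^2\le q_*$,

$$c\le p_*^{3/2}.\tag{4}$$

Let $t=(2-H_*)/\sigma$. Then $\bar\Phi(t)=e^{-\Lambda}$, so $t^2\sim2\Lambda$ and $t-\Delta/\sigma\ge\sqrt\Lambda$. Integrating the inequality $-(\ln\bar\Phi)'(u)\ge u$ gives

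$$p(H_-)\le\Lambda^{-2}p_*,\qquad p(H_+)\ge\Lambda^2p_* .\tag{5}$$

We use two published results here.

**Domination** [11]. A random subset of $\mathbb Z^3$ with a fixed range of dependence, containing each site with probability at most $\beta$, is stochastically dominated by an independent set whose density tends to $0$ with $\beta$.

**Subcritical automata** [12, Theorem 2.1]. Let $\mathcal U$ be a finite family of finite nonempty subsets of $\mathbb Z^3\setminus\{0\}$. Let $z$ become infected once $z+X$ is infected for some $X\in\mathcal U$. Call a direction $u$ stable if no $X\in\mathcal U$ lies in $\{w:w\cdot u<0\}$. Suppose every hemisphere contains a nonempty open set of stable directions. Then, from an independent initial set of density $\beta$, the origin is eventually infected with probability $O(\beta^{2/3})$.

We now build a stable set at $H=H_-$ as a union of boxes, each held in place at one corner.

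### A. Local events

Call $x$ *weak* if $h_x+H_-+v_x\ge2$, and *very weak* if $h_x+H_-+v_x\ge4$. By Eqs. (4) and (5),

$$\mathbb P(x\text{ weak})\le p(H_-)+6c\le2\Lambda^{-2}p_* .\tag{6}$$

Since $H_*>1$, we have $4-H_*\ge3\sigma t$ and $3-H_*\ge2\sigma t$. The bound $\bar\Phi(u)\le e^{-u^2/2}$ then gives $Q(4-H_*)\le p_*^8$ and $Q(3-H_*)\le p_*^3$. Splitting according to $v_x=0,1,2$ or $v_x\ge3$,

$$\mathbb P(x\text{ very weak})\le p_*^8+6cp_*^3+15c^2p_*+20c^3\le16p_*^4 .\tag{7}$$

Fix $\tau\in\{\pm1\}^3$, and let $n$ be the number of vacancies among the three sites $x-\tau_ie_i$. Call $x$ a *$\tau$-anchor* if $x$ and the three sites $x+\tau_ie_i$ are occupied and $h_x+H_*<n$. The probability of this event is

$$(1-c)^4\sum_{n=0}^3\binom3n c^n(1-c)^{3-n}\,Q(H_*-n).$$

Because $\frac12\le Q(H_*-2)\le1$, it lies between $q_*/2$ and $4q_*$.

### B. Good blocks

Let $\ell=\lceil\Lambda^{1/4}/p_*\rceil$ and $B_z=\ell z+[0,\ell)^3$. Call $z$ *good* if the following hold for all eight $\tau$:

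- (a) $B_{z-\tau}$ contains a $\tau$-anchor;
- (b) for every $\tau$-anchor $x\in B_{z-\tau}$, none of the sites $x+j\tau_ie_i$, with $1\le j\le4\ell$ and $i=1,2,3$, is weak;
- (c) no block $B_{z+w}$ with $\|w\|_\infty\le2$ contains a very weak site.

Anchor events on a sublattice of spacing $3$ are independent. So, for each $\tau$, (a) fails with probability at most $\exp(-\lfloor\ell/3\rfloor^3q_*/2)$. This tends to $0$ because $\ell^3q_*\ge\Lambda^{3/4}$.

For (b), condition on $x$ being an anchor and let $y=x+j\tau_ie_i$. The field $h_y$ is unaffected. The only neighbours of $y$ that enter the anchor event are required to be occupied, so Eq. (6) still applies. Thus (b) fails with probability at most

$$\ell^3\cdot4q_*\cdot12\ell\cdot2\Lambda^{-2}p_*=O(\Lambda^{-1}).$$

By Eq. (7), (c) fails with probability $O(\ell^3p_*^4)\to0$.

The set of bad $z$ therefore has vanishing density. Its range of dependence does not depend on $\sigma$ or $c$.

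### C. The stable set

Let $W_\tau$ be the set of $w\in\mathbb Z^3$ with $\tau_iw_i=3$ for one index $i$ and $-1\le\tau_jw_j\le2$ for the other two. Every $w\in W_\tau$ satisfies $\tau\cdot w\ge1$.

Infect all bad $z$, and then infect $z$ whenever each of the eight sets $z+W_\tau$ contains an infected point. Every rule of this automaton contains a point of each $W_\tau$. All directions close to $\tau$ are therefore stable, and every hemisphere contains an open set of stable directions.

Let $G$ be the set of points that are never infected. The two quoted results give $\mathbb P(0\in G)\to1$.

Each $z\in G$ is good and has some $\tau$ with $z+W_\tau\subset G$. Choose such a $\tau$ and a $\tau$-anchor $x\in B_{z-\tau}$. Let $P_z$ be the box with one corner at $x$ that extends in direction $\tau$ to the far corner of $B_{z+2\tau}$. It contains $B_z$. Let $A$ be the set of occupied sites in $\bigcup_{z\in G}P_z$.

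We claim that $A$ is stable at $H_-$. Call the three faces of $P_z$ that contain $x$ its *near* faces. A step out of $P_z$ through any other face lands in a block $B_{z'}$ with $z'\in z+W_\tau\subset G$, and hence in $P_{z'}$. So an occupied site $y\in P_z$ that lies on $k$ near faces has $a_y(A)\ge6-k-v_y$. By Eq. (1),

$$f_y(A)\le h_y+H_-+v_y+2k-6 .$$

This is negative for $k\le1$ by (c), and for $k=2$ by (b).

The only site with $k=3$ is the anchor. There $a_x(A)\ge3$ and $v_x=n$, so $f_x(A)\le h_x+H_--n<0$.

Thus $A\subset D(H_-)$, and $\mathbb P(0\in D(H_-))\ge\mathbb P(0\in G)-c\to1$. This proves the first limit in Theorem 1.

## V. Growth from nuclei

We now set $H=H_+$ and use the following result.

**Polluted growth** [13, Theorem 1]. Let the sites of $\mathbb Z^3$ be independently closed with probability $\beta>0$, initially active with probability $\pi>0$, and inactive otherwise. A site that is not closed becomes active once it has active neighbours along two different coordinate axes. As $(\pi,\beta)\to(0,0)$, at any relative rate, the origin is eventually active with probability tending to $1$.

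Call $x$ *sticky* if $h_x+H_+<v_x$. Call it *soft* if $v_x=0$ and $h_x+H_+\ge2$. Write $D=D(H_+)$. Since $D$ is stable, Eq. (1) shows that

- a site of $D$ that is not sticky has at least four neighbours in $D$;
- a soft site of $D$ has at least five neighbours in $D$.

The probabilities of the two events satisfy

$$\mathbb P(x\text{ sticky})\le Q(H_+)+6cQ(H_+-1)+15c^2\le15q_*,$$

$$\mathbb P(x\text{ soft})=(1-c)^6p(H_+)\ge\tfrac12\Lambda^2p_* .$$

Now use blocks of side $\ell=\lfloor\Lambda^{-1/2}/p_*\rfloor$. Call a block *good* if it has no sticky site and each of its $3\ell^2$ axis-parallel lines contains a soft site. Softness is independent at every third site of a line. So a block is bad with probability at most

$$15q_*\ell^3+3\ell^2\exp\big(-\lfloor\ell/3\rfloor\Lambda^2p_*/2\big)\le15\Lambda^{-3/2}+3e^{2\Lambda-\Lambda^{3/2}/7}\to0 .$$

Call a block *reversed* if it is disjoint from $D$.

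**Lemma.** *A good block with reversed neighbours along two different axes is reversed.*

*Proof.* By symmetry, suppose $B_{z-e_1}$ and $B_{z-e_2}$ are reversed. If $D\cap B_z$ is nonempty, choose a point of it that minimizes $x_1+x_2$. Consider the line of $B_z$ through this point in direction $e_3$.

For every site $y$ on the line, $y-e_1$ and $y-e_2$ lie outside $D$. A soft site on the line therefore has at most four neighbours in $D$, so it is not in $D$.

The line thus contains a site of $D$ next to a site outside $D$. The former has at most three neighbours in $D$ and is not sticky, which is a contradiction. ∎

Call a block a *nucleus* if $h_x\ge5$ at all its sites. A nucleus is reversed, because $H_+>1$. Nuclei occur independently, with a probability $\pi_0>0$ that tends to $0$.

Condition on the set of nuclei. The remaining bad blocks form a field with range of dependence one, and their probabilities increase by at most a factor $1/(1-\pi_0)\le2$. By domination, they can be covered by an independent set of *closed* blocks of density $\beta\to0$. The conditional law of this set does not depend on the nuclei, so it is independent of them.

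Declare the nuclei that are not closed to be initially active. Their density is $\pi=\pi_0(1-\beta)>0$. By the Lemma and induction, every eventually active block is reversed. The polluted growth theorem gives $\mathbb P(0\in D(H_+))\to0$, which completes the proof of Theorem 1. ∎

## VI. High vacancy concentration

Sites with a very large $|h_x|$ block avalanches, but they disappear as $\sigma\to0$. To obtain a bound uniform in $\sigma$, we need an obstruction that uses only the signs of the fields.

### A. A bottleneck that no avalanche crosses

Say that $g$ is a *bottleneck* if, in coordinates centred at $g$, the occupied sites of $[-3,3]\times[-1,2]\times[-1,1]$ are exactly

$$\{(i,0,0):|i|\le3\}\cup\{(-2,1,0),\ (-1,1,0),\ (1,1,0)\}.$$

The site $g$ then has exactly two occupied neighbours:

- $g_-=(-1,0,0)$, which belongs to the square $\{-2,-1\}\times\{0,1\}\times\{0\}$;
- $g_+=(1,0,0)$, which carries the dangling spin $(1,1,0)$.

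Call the bottleneck *active* if the fields are negative on the square, and positive at $g_+$ and at the dangling spin.

Each site of the square has two neighbours in the square and at most three occupied neighbours. If the bottleneck is active, the square is stable for all $H<1+\min|h|$, with the minimum taken over the square. Hence $T_{g_-}>1$.

The dangling spin has local field at least $h+H-1$, so it flips at a field below $1$. Once it is up, $g_+$ also has local field at least $h_{g_+}+H-1$. Hence $T_{g_+}<1$.

It follows that **no path inside an avalanche passes through an active bottleneck**.

Each of the six sites with a sign condition determines $g$. A site of the square lies on exactly one occupied four-cycle, the dangling spin has degree one, and $g_+$ has degree three and lies on no occupied four-cycle. Different bottlenecks therefore use different fields. Given the vacancies, they are active independently with probability $1/64$, for every $\sigma$.

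We may thus give every site an independent mark with probability $s$, and *delete* the marked bottlenecks. Write $x\leftrightarrow y$ if there is an occupied path from $x$ to $y$ with no deleted interior site. Let $F(\rho,s)=\mathbb P(0\leftrightarrow y)$ at occupation density $\rho=1-c$. The probability that $0$ and $y$ share an avalanche is at most $F(\rho,1/64)$.

### B. Shift of the percolation threshold

Let $V_r(x)$ be the $\ell^1$ ball of radius $r$ about $x$. We use the following statement, formulated in Sec. 3 of Ref. [14] and proved for $\mathbb Z^3$ in Sec. 5 of that paper.

**Rerouting.** There is an $r>7$ with this property. Take a red and a green induced path, each starting outside $V_{r+2}(x)$ and ending next to $x$, with no red site adjacent to a green site. They can be modified inside $V_r(x)$ so that they end at the two points $x\pm7e_1$, contain no other site of $V_7(x)$, and still have no red site adjacent to a green site.

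Put $R=r+10$. Call $x$ *pivotal* if $0\leftrightarrow y$ holds with $x$ occupied and fails with $x$ vacant. Call the mark at $g$ pivotal if $0\leftrightarrow y$ holds without it and fails with it.

Suppose $x$ is pivotal and is at distance more than $R$ from $0$ and $y$. We modify the configuration in $V_R(x)$ to create a pivotal mark.

With $x$ vacant, remove the marks in $V_R(x)$ one at a time. If a connection appears, the last mark removed is pivotal and we are done.

Otherwise, $x$ is still pivotal after all these marks have been removed. Changes of occupation in $V_{r+2}(x)$ now leave the set of deleted sites unchanged.

With $x$ occupied, a shortest connecting path is induced and passes through $x$. Colour its two halves red and green, and reroute them. In $V_{r+2}(x)$, occupy only the rerouted paths, the segment between $x\pm7e_1$, and the three extra sites that make $x$ a bottleneck. Give the added sites on each side of $x$ the colour of that side. Without a mark at $x$, we have $0\leftrightarrow y$.

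Suppose a connection survived the deletion of $x$. It would contain a stretch of uncoloured sites joining a red site to a green site. This stretch lies outside $V_{r+2}(x)$, so its two coloured ends belong to the original paths. The original configuration would then have had a connection avoiding $x$, which is impossible. So the mark at $x$ is pivotal.

The modification changes boundedly many sites and only removes marks. Hence there is a constant $K$ such that, for occupation densities in $[0.1,0.9]$ and mark probabilities at most $1/64$,

$$\mathbb P(x\text{ pivotal})\le K\sum_{g\in V_R(x)}\mathbb P(\text{mark at }g\text{ pivotal}).\tag{8}$$

For the at most $2|V_R|$ sites near $0$ or $y$, we use instead $\mathbb P(x\text{ pivotal})\le10\,\mathbb P(0\leftrightarrow y)$.

Take $\varepsilon=1/(128K|V_R|)$ with $K\ge1$, and fix $\rho$ with $|\rho-\rho_c|\le\varepsilon$. As $u$ goes from $0$ to $1$, raise the occupation density in $V_n(0)$ linearly from $\rho_c-\varepsilon$ to $\rho$. At the same time, raise the mark probability in $V_{n+R}(0)$ linearly from $0$ to $1/64$. Outside these balls, keep the initial values. Let $F_n(u)$ be the resulting probability of $0\leftrightarrow y$.

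Let $M$ be the sum over $g\in V_{n+R}(0)$ of the probabilities that the mark at $g$ is pivotal. We apply Russo's formula. The event is not monotonic in the occupation, but the resulting negative terms can be dropped in an upper bound. With Eq. (8),

$$F_n'(u)\le2\varepsilon\big(K|V_R|\,M+20|V_R|\,F_n\big)-\frac{M}{64}\le F_n(u).$$

A connection is always realized in some finite ball, so letting $n\to\infty$ gives

$$F(\rho,1/64)\le e\,F(\rho_c-\varepsilon,0).$$

The same bound holds for $\rho<\rho_c-\varepsilon$, by ignoring the deletions. The right side is a connection probability in ordinary subcritical site percolation, and it decays exponentially in $|y|$ [15]. This proves part 1 of Theorem 2, with $c_+=1-\rho_c-\varepsilon$.

### C. Continuity and spanning avalanches

By part 1, all avalanches are almost surely finite. We claim that a finite avalanche $E$ at field $H$ contains a site $y$ for which $H+h_y$ is an integer.

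Suppose not. Choose $\delta>0$ so that no integer lies within $\delta$ of any $H+h_y$ with $y\in E$, and no occupied site bordering $E$ has its flip field within $\delta$ of $H$. Each $y\in E$ then has the same number of neighbours in $E\cup D(H+\delta)$ as in $D(H-\delta)$. Its local field is negative at $H-\delta$ and, by the choice of $\delta$, remains negative at $H+\delta$. So $E\cup D(H+\delta)$ is stable at $H+\delta$, contradicting the maximality of $D(H+\delta)$.

Therefore $T_0=k-h_y$ for some $y$ with $0\leftrightarrow y$ and some integer $|k|\le6$. The event $0\leftrightarrow y$ depends only on the vacancies and the signs of the fields. Given these, $h_y$ has density at most $2/(\sigma\sqrt{2\pi})$. For any interval $I$,

$$\mathbb P(0\text{ occupied},\ T_0\in I)\le\frac{26\,|I|}{\sigma\sqrt{2\pi}}\sum_y\mathbb P(0\leftrightarrow y).$$

The sum is bounded uniformly in $c\ge c_+$ and $\sigma$, which proves part 2.

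A spanning avalanche in a periodic sample contains a path from some site to the surface of the cube of radius $\lfloor L/4\rfloor$ about that site. The path stays inside the cube and has no deleted interior site. For large $L$, this event has the same probability as on $\mathbb Z^3$. There are $L^3$ starting sites, $O(L^2)$ end sites and at most $L^3$ avalanches. Part 3 follows after adjusting $C$ and $b$. ∎

## VII. Discussion

Equation (2) has a geometric reading. An exposed edge of a down domain survives over a length of order $1/p$, and its corner must sit on an anchor. The domain is pinned when a volume $p^{-3}$ typically contains an anchor, that is, when $q\gg p^3$.

The three branches of Eq. (3) correspond to three kinds of anchor. In order of increasing dilution, a corner is held by a negative random field alone, by a weaker field together with one vacancy, or by two vacancies. A vacancy can also release an edge. However, pairs of vacancies supply anchors at density $c^2$, while release by single vacancies would only compete with a density $c^3$. Pinning therefore wins.

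It follows that the decrease of $H_{\rm coe}$ with $c$ observed in Ref. [3] cannot hold throughout the infinite-volume diagram. For small $\sigma$, the coercive field is close to $1.27$ at $c=0$ and close to $2$ at $c=c_0$. At $c=0.97$ it is at most $1$, since for $\sigma\le1$ the isolated spins that are up at $H=1$ make up a fraction $c^6Q(-1)>1/2$ of all spins. We expect, but have not proved, that the rise is hidden in small samples because their reversal is limited by the lack of nuclei.

Our results fall short of a full proof of the phase diagram of Ref. [3]. Theorem 1 confines the reversal to a narrow window, but it does not show that $m(H)$ is discontinuous at fixed $\sigma>0$. Theorem 2 agrees with the estimate $c_c\approx0.426<0.688$, but its gap $\varepsilon$ is small and we have not evaluated it. We prove nothing about the critical exponents.

## VIII. Summary and conclusions

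We have obtained rigorous results in two regions of the $\sigma$–$c$ diagram of the diluted 3d RFIM. Near the origin, the loop becomes rectangular, with the coercive field given by Eq. (3). Vacancies harden the magnet there, and the limits $\sigma\to0$ and $c\to0$ do not commute: they give $2$ in one order and $3-\sqrt3$ in the other. At high dilution, a bottleneck that works for every $\sigma$ removes the jump and the spanning avalanches while the magnetic sites still percolate. Any critical line must therefore end at a concentration $c_c\le c_+<1-\rho_c$.
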